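\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3.25cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage[hidelinks]{hyperref}
\usepackage[UKenglish]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}

\title[Some marginal notes on blankets and beliefs]{Some marginal notes on blankets and beliefs: \\ Stable Markov blankets are exact Bayesian filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aguilera, Millidge, Tschantz, and Buckley showed that the flow of a conditional average can differ from the conditional average of the flow. Ramstead and Sakthivadivel replied that the free energy principle does not need them to agree. We determine exactly when they agree, for sparsely coupled diffusions with additive noise, without assuming linearity, Gaussianity, or weak coupling. They agree in the mean, for all observables of external and blanket states, if and only if the steady-state posterior is the exact Bayesian filter, and if and only if the Markov blanket survives small changes to the internal flow. Otherwise, a generic change of size $\epsilon$ creates conditional mutual information of order $\epsilon^2$. We also show that a non-trivial linear synchronisation map never matches the average internal and external flows when the blanket is stable or the system is linear, and we give a sharp lower bound on the entropy production that synchronisation requires.
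\end{abstract}

\maketitle

\section{Preliminary remarks}

In their comment \cite{RS22} on the critique \cite{AMTB22} of the free energy principle (FEP), Ramstead and Sakthivadivel make two points. The first is that flowing and averaging do not commute in general. The second, illustrated by a pair of planar vector fields, is that a linear synchronisation map relates two gradients without identifying the flows along them. Both points say that an identity can fail. Here we ask when the identities hold, and by how much they fail. The first turns out to decide whether a system can alter its internal dynamics, as it would by learning, and keep its Markov blanket.

Let $x=(\eta,s,a,\mu)\in\R^d$ comprise external, sensory, active, and internal states; one of $s$ and $a$ may be absent. Put $b=(s,a)$, $\alpha=(a,\mu)$, and $\pi=(b,\mu)$. We consider a stationary solution of
\[
\dd x_t=f(x_t)\,\dd t+\sqrt{2\Gamma}\,\dd W_t,\qquad L=f\cdot\nabla+\Gamma:\nabla^2,
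\]
with density $p=e^{-\I}$. The matrix $\Gamma$ is constant, positive definite, and block diagonal over the four kinds of state. We write $\E$ for expectation in the steady state and $\av{w}=\E[w\mid b]$. A smooth function is \emph{tempered} if it and each of its derivatives grow at most polynomially. Our assumptions are the following.
\begin{enumerate}
\item[(A1)] Sparse coupling: $f_\eta,f_s$ do not depend on $\mu$, and $f_a,f_\mu$ do not depend on $\eta$.
\item[(A2)] Markov blanket: $p=\rho(b)\,u(\eta\mid b)\,v(\mu\mid b)$.
\item[(A3)] $f$ and $\I$ are tempered, and $p$ decays faster than every power of $|x|$.
\item[(A4)] Poincar\'e inequality: $\operatorname{Var}(\psi)\le c_P\,\E|\nabla\psi|^2$ for some $c_P$ and all $\psi\in C_c^\infty$.
\end{enumerate}
The first two are Conditions 1 and 3 of \cite{AMTB22}. The last two hold for every stable linear system, and (A4) is used only for statements about small perturbations.

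For an observable $\phi$, the average of its flow is $\av{L\phi}$. Its average $\av{\phi}(b_t)$ is a random process, whose expected rate of change given $b_t$ is $\av{L\av{\phi}}$. This is what we mean by the flow of the average. Lastly, let $\mathcal K$ be the space of smooth, compactly supported changes $k(b,\mu)$ to the internal flow $f_\mu$, with the supremum norm.

\begin{theorem}\label{main}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\av{L\av{\phi}}=\av{L\phi}$ for every tempered $\phi(\eta,b)$.
\item[(b)] The conditional surprisal $\I(\eta\mid b)=-\log u$ satisfies
\[
f_s=\av{f_s}-2\Gamma_s\nabla_s\I(\eta\mid b),\qquad \nabla_a\I(\eta\mid b)=0.
\]
\item[(c)] For every $t$, the law of $\eta_t$ given the whole history $b_{[0,t]}$ is $u(\,\cdot\mid b_t)$.
\item[(d)] Whenever $f_a,f_\mu$ are replaced by smooth functions of $\pi$ for which a steady state exists, that steady state has a Markov blanket.
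\item[(e)] For each $k\in\mathcal K$ and all sufficiently small $|\epsilon|$, the system with internal flow $f_\mu+\epsilon k$ has a steady state with a Markov blanket.
\end{enumerate}
If these fail, then for every $k$ outside a closed hyperplane of $\mathcal K$ there are $c_1,c_2>0$ such that the conditional mutual information in the perturbed steady state obeys
\begin{equation}\label{cmi}
c_1\epsilon^2\le I_\epsilon(\eta;\mu\mid b)\le c_2\epsilon^2
\end{equation}
for all sufficiently small $|\epsilon|$.
\end{theorem}

We call the blanket \emph{stable} when (e) holds. A blanket therefore either survives every change of agent, or is destroyed by a generic, arbitrarily small change of internal flow.

It is known that sparse coupling alone does not produce a blanket \cite{BPK21,AMTB22}. Boege and colleagues \cite{BDH25} characterise the independences that sparsity does force, and Heins and Da Costa \cite{HD22} give algebraic conditions for blankets in Gaussian steady states. Closest to our question is Sakthivadivel's recent work \cite{Sak26}. It obtains blankets on path space from Girsanov's theorem, and shows that they descend to a fixed time exactly when history-based estimates of the exterior and interior are uncorrelated given $b_t$. That criterion concerns one system at a time, and does not distinguish robust blankets from accidental cancellations. Our proof of (d) uses the same separation of the Girsanov likelihood.

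Property (c) is also familiar. It is the situation of Rogers and Pitman \cite{RP81}, and in stochastic thermodynamics it is called sufficiency and is tied to maximal sensory capacity \cite{HBS16,MS18}. The equivalence of (a)--(c) adapts those ideas to the present setting. Our main contribution is that stability \emph{forces} these properties, with the rate \eqref{cmi}; to our knowledge this is new. Sections 2 and 3 prove Theorem \ref{main}, and Section 4 takes up the second point of \cite{RS22}.

\section{Averages of flows and flows of posteriors}

The gap between the two flows is attributed in \cite{AMTB22} to the loss of the system's history under conditioning. We make this exact by running the process backwards.

Unless compact supports are involved, our integrations by parts take place in the algebra $\mathcal A$ of smooth functions whose derivatives of every order, zero included, have all moments under $p$. If $w\in\mathcal A$ then $wp\in W^{1,1}(\R^d)$, so there are no boundary terms. By (A3), $\mathcal A$ contains the tempered functions. It contains their conditional averages, by Jensen's inequality and repeated use of
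\[
\nabla_b\av{w}=\av{\nabla_bw}-\av{w\nabla_b\I}+\av{w}\av{\nabla_b\I}.
\]
The same holds for conditioning on $(\eta,b)$ or on $\pi$. As the marginals of $p$ decay rapidly and their logarithmic gradients are conditional averages of $-\nabla\I$, we also have $\log\rho,\log u,\log v\in\mathcal A$.

The stationary Fokker--Planck equation says that $\nabla\cdot(p\nu)=0$, where $\nu=f+\Gamma\nabla\I$. Let $L^\dagger$ be the generator with drift $f^\dagger=-f-2\Gamma\nabla\I$ and the same noise. For $w,w'\in\mathcal A$, integration by parts gives
\begin{equation}\label{ibp}
\E[Lw]=0,\qquad \E[w'Lw]=\E[wL^\dagger w'],\qquad \E[wLw]=-\E[\nabla w\cdot\Gamma\nabla w].
\end{equation}
Now define the following vectors in blanket space:
\begin{align*}
U&=\nabla_b\log u, & g&=(f_s-\av{f_s},\,0), & D&=2\Gamma_bU-g,\\
V&=\nabla_b\log v, & h&=(0,\,f_a-\av{f_a}), & N&=2\Gamma_bV-h.
\end{align*}
The first row depends on $(\eta,b)$ and the second on $(b,\mu)$. All six have conditional average zero, and statement (b) reads $D=0$. By (A1) and (A2), the reversed drift has the form
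\begin{equation}\label{rev}
f^\dagger_\eta=f^\dagger_\eta(\eta,b),\qquad f_b^\dagger=\av{f_b^\dagger}+D(\eta,b)+N(b,\mu),\qquad f^\dagger_\mu=f^\dagger_\mu(b,\mu).
\end{equation}

\begin{lemma}\label{gap}
For tempered $\phi(\eta,b)$ and $\chi(b,\mu)$,
\[
\av{L\phi}-\av{L\av{\phi}}=-\frac1\rho\nabla_b\cdot\big(\rho\av{\phi D}\big),\qquad
\av{L\chi}-\av{L\av{\chi}}=-\frac1\rho\nabla_b\cdot\big(\rho\av{\chi N}\big).
\]
\end{lemma}

\begin{proof}
Let $w=\phi-\av{\phi}$. Then $\av{w}=0$ and $\av{wD}=\av{\phi D}$, whilst $\av{wN}=0$ by (A2). For a test function $\psi(b)$, equations \eqref{ibp} and \eqref{rev} give
\[
\E[\psi Lw]=\E\big[w\,(f_b^\dagger\cdot\nabla\psi+\Gamma_b:\nabla^2\psi)\big]=\int\rho\,\av{\phi D}\cdot\nabla\psi\,\dd b.
\]
Integrating by parts proves the first formula. The second is symmetric.
\end{proof}

\begin{proof}[Proof that \textup{(a)}, \textup{(b)}, and \textup{(c)} are equivalent]
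Lemma \ref{gap} shows that (b) implies (a). Conversely, apply (a) to a test function $\phi(\eta)$ and to $b_i\phi(\eta)$. Both $\rho\av{\phi D}$ and $b_i\rho\av{\phi D}$ are then divergence free, so $\av{\phi D_i}=0$. Since $\phi$ and $i$ are arbitrary, $D=0$.

Assume (b). We use the time reversal theorem under finite entropy \cite{Fol85,CCGL23}, which applies because $\E|f|^2$ and $\E|\I|$ are finite. It states that $y_\tau=x_{t-\tau}$ solves $\dd y=f^\dagger(y)\,\dd\tau+\sqrt{2\Gamma}\,\dd W'$, where $W'$ is a Brownian motion in the filtration of $y$. In particular, $W'$ is independent of $x_t$. Since $D=0$, \eqref{rev} shows that the $\pi$-component of this equation is closed. Its drift is locally Lipschitz, so $\pi_{[0,t]}$ is a function of $\pi_t$ and $W'$. Hence
\begin{equation}\label{suff}
\operatorname{Law}(\eta_t\mid\pi_{[0,t]})=\operatorname{Law}(\eta_t\mid\pi_t)=u(\,\cdot\mid b_t),
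\end{equation}
and (c) follows by the tower property.

Finally assume (c), and let $w=\phi-\av{\phi}$. Then $\E[\psi(b_0)w(x_t)]=0$ for every test function $\psi$ and every $t\geq0$. Differentiating at $t=0$ by Dynkin's formula gives $\E[\psi Lw]=0$, which is (a).
\end{proof}

In a linear system the single observable $\phi=\eta$ decides the matter. There $D$ is linear in $\eta-\av{\eta}$, and the gap is $\av{\eta D^\top}\Sigma_b^{-1}b$, where $\Sigma_b$ is the covariance of $b$. This vanishes identically only if $D=0$.

The factor of two in (b) matters. Suppose that $f=(Q-\Gamma)\nabla\I$, with $Q$ constant, antisymmetric, and block diagonal. This is Assumption 1 of \cite{AMTB22}, and it includes equilibrium. Averaging $f_s$ over $\mu$ gives $g_s=(\Gamma_s-Q_{ss})U_s$, so that
\[
D=\big((\Gamma_s+Q_{ss})U_s,\ 2\Gamma_aU_a\big).
\]
Both matrices are invertible. Such a system thus satisfies (b) only when $\eta$ is independent of $b$.

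There are nonetheless many non-linear solutions of (b). Choose a map $m(s)$ into external space with Jacobian $J$, a drift $c(b)$, and a positive definite matrix $\Pi$. With $\bar L_s=c\cdot\nabla_s+\Gamma_s:\nabla_s^2$, put
\[
f_s=c+2\Gamma_sJ^\top\Pi(\eta-m),\qquad f_\eta=\bar L_sm-(\Gamma_\eta-J\Gamma_sJ^\top)\Pi(\eta-m).
\]
Let $u$ be the Gaussian density with mean $m(s)$ and precision $\Pi$. Write $L=L_\eta+L_s+L_\alpha$ according to the variables differentiated, and let a star denote the Lebesgue adjoint. The product rule gives, for every smooth $w(\pi)$,
\[
L_s^*(uw)=u\bar L_s^*w-w\bar L_su,\qquad L_\eta^*(uw)=w\bar L_su,\qquad L_\alpha^*(uw)=uL_\alpha^*w.
\]
So $uw$ solves the stationary Fokker--Planck equation whenever $w$ solves it for the drift $(c,f_a,f_\mu)$, and (b) holds by construction. If that drift is linear and stable, and every derivative of $m$ is bounded, then $p$ is a bi-Lipschitz image of a Gaussian and (A1)--(A4) hold.

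\section{Perturbations of flows and perturbations of blankets}

In \cite{AMTB22}, blankets are found only in a narrow set of linear systems. We now ask when a system can move within the set of all blanketed systems by changing its own flow.

We use two standard facts about diffusions with smooth drift $\tilde f$ and constant non-degenerate noise. First, a probability density $q$ which solves the stationary Fokker--Planck equation and has $\int|\tilde f|q<\infty$ is a steady state; this follows from the superposition principle \cite{Tre16} and pathwise uniqueness. Second, if a steady state exists, then the diffusion does not explode, and its law converges weakly to that steady state from any initial law \cite[Chapter 4]{Kha12}.

\begin{proof}[Proof that \textup{(b)} implies \textup{(d)}]
Replace $f_\alpha$ by $f_\alpha+\delta(\pi)$, and start the new process from $p$. Neither process explodes, so Girsanov's theorem, localised at exit times of balls, gives the new law on $[0,t]$ the density
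\[
Z_t=\exp\Big(\frac12\int_0^t\delta\cdot\Gamma_\alpha^{-1}(\dd\alpha-f_\alpha\,\dd\tau)-\frac14\int_0^t\delta\cdot\Gamma_\alpha^{-1}\delta\,\dd\tau\Big)
\]
with respect to the old one. By (A1), $Z_t$ is a function of $\pi_{[0,t]}$. For test functions $\phi(\eta)$ and $\psi(\pi)$, equation \eqref{suff} therefore yields
\[
\E[Z_t\,\psi(\pi_t)\,\phi(\eta_t)]=\E[Z_t\,\psi(\pi_t)\,\av{\phi}(b_t)].
\]
Let $t\to\infty$. In the new steady state the law of $\eta$ given $\pi$ is still $u(\,\cdot\mid b)$, which does not involve $\mu$.
\end{proof}

For the converse we need the response of the steady state to a perturbation. We regard $k\in\mathcal K$ as a vector field on $\R^d$ pointing in the internal directions.

\begin{lemma}\label{response}
There is a bounded linear map $k\mapsto r_k$ from $\mathcal K$ to $L^2(p)$ such that $r=r_k$ is smooth and
\begin{equation}\label{poisson}
L^\dagger r=\frac1v\nabla_\mu\cdot(vk),\qquad \E[\nabla r\cdot\Gamma\nabla r]\le\E[k\cdot\nabla r].
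\end{equation}
For small $|\epsilon|$, the drift $f+\epsilon k$ has the steady state $p_\epsilon=R_\epsilon p$, where $R_\epsilon=1+\epsilon r_k+O(\epsilon^2)$ in $L^2(p)$.
\end{lemma}

\begin{proof}
We begin with a sign principle. Let $\tilde L$ have smooth drift $\tilde f$, and let $q$ be a signed solution of $\tilde L^*q=0$ with $\int(1+|\tilde f|)|q|<\infty$. We claim that $q$ vanishes everywhere or nowhere. By elliptic regularity $q$ is smooth, and by Kato's inequality $\tilde L^*|q|$ is a non-negative measure. Its integral against a cut-off $\zeta(x/n)$, with $\zeta=1$ near the origin, is $O(1/n)$, so the measure is zero. Thus $|q|$ is itself a smooth non-negative solution, and the strong maximum principle proves the claim.

Next, given $z\in L^2(p;\R^d)$, we solve
\begin{equation}\label{weak}
\E[r]=0,\qquad -\E[rL\psi]=\E[z\cdot\nabla\psi]\quad\text{for all }\psi\in C_c^\infty.
\end{equation}
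Take a sequence $\psi_i\in C_c^\infty$ which approximates every test function in $C^2$, with supports in a common compact set. Let $X_n$ be the span of $\psi_i-\E\psi_i$ for $i\le n$. By \eqref{ibp}, the bilinear form $-\E[rL\psi]$ is positive definite on $X_n$. Hence some $r^{(n)}\in X_n$ satisfies \eqref{weak} for all $\psi\in X_n$, and
\[
\E[\nabla r^{(n)}\cdot\Gamma\nabla r^{(n)}]=\E[z\cdot\nabla r^{(n)}].
\]
Together with (A4), this bounds $r^{(n)}$ in $H^1(p)$ by a constant times $\|z\|_{L^2(p)}$. A weak limit point $r$ solves \eqref{weak}, and lower semicontinuity gives $\E[\nabla r\cdot\Gamma\nabla r]\le\E[z\cdot\nabla r]$. If $r'\in L^2(p)$ is another solution, the sign principle applies to $(r-r')p$, which has integral zero, so $r=r'$. We thus have a bounded linear solution operator $r=Tz$.

Put $r_k=Tk$. It is smooth by elliptic regularity, and integrating \eqref{weak} by parts gives \eqref{poisson}. Finally, let $w_0=1$ and $w_{n+1}=T(w_nk)$. For $|\epsilon|\,\|T\|\,\|k\|_\infty<1$, the series $R_\epsilon=\sum_n\epsilon^nw_n$ converges in $L^2(p)$. It satisfies $\E R_\epsilon=1$ and $\E[R_\epsilon(L\psi+\epsilon k\cdot\nabla\psi)]=0$ for all test functions $\psi$. By the sign principle $R_\epsilon p$ is positive, so it is the steady state.
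\end{proof}

In particular, (d) implies (e). It remains to prove \eqref{cmi} when $D\not\equiv0$, since this also shows that (e) implies (b). A blanket survives to first order only if the response is a function of $(\eta,b)$ plus a function of $(b,\mu)$. We shall construct a $k$ for which any such response makes the right-hand side of the inequality in \eqref{poisson} vanish.

\begin{lemma}\label{break}
If $D\not\equiv0$, there is a $k\in\mathcal K$ with $\nabla_\eta\nabla_\mu r_k\not\equiv0$.
\end{lemma}

\begin{proof}
Since $\av{D}=0$, the field $D$ must depend on $\eta$. Choose $j$ and $\eta_0$ such that some component $\xi_i$ of
\[
\xi(b)=\partial_{\eta_j}D(\eta_0,b)
\]
has no zero on an open ball $B$. We first construct $\kappa(b,\mu)\in C_c^\infty$ and a point $\mu_0$ with
\begin{equation}\label{kappa}
\int\kappa\,\partial_{\mu_1}N\,\dd\mu=0\quad\text{for all }b,\qquad \int\kappa(b,\mu_0)\,\xi_i(b)\,\dd b\neq0.
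\end{equation}
Fix a non-negative bump function $\omega(\mu)$. Let $S_b\subset L^2(\omega\,\dd\mu)$ be the span of the finitely many components of $\partial_{\mu_1}N(b,\cdot)$, and let $b_0$ maximise $\dim S_b$ over $B$. Components which form a basis at $b_0$ remain independent nearby, and by maximality they remain a basis. The orthogonal projection onto $S_b$ is therefore smooth in $b$ near $b_0$. Choose a polynomial $P(\mu)\notin S_{b_0}$, and set
\[
\kappa_0=\omega\,(P-\operatorname{proj}_{S_b}P).
\]
This has the first property in \eqref{kappa} near $b_0$, and $\kappa_0(b_0,\mu_0)\ne0$ for some $\mu_0$. To obtain $\kappa$, multiply $\kappa_0$ by a non-negative bump in $b$ centred at $b_0$, so narrow that $\kappa_0(\cdot,\mu_0)\xi_i$ has one sign on its support.

Now let $e_1$ be the unit vector in the $\mu_1$ direction, and define
\[
\theta=\nabla_b\cdot(\kappa\xi),\qquad k=\frac{\theta}{\rho v}\,e_1\in\mathcal K.
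\]
By \eqref{kappa}, $\int b_i\,\theta(b,\mu_0)\,\dd b\neq0$, so $\theta\not\equiv0$.

Suppose that $r=r_k$ has $\nabla_\eta\nabla_\mu r\equiv0$. Then $r=r'(\eta,b)+r''(b,\mu)$, with both summands smooth. By \eqref{rev}, the only terms of $L^\dagger r$ which involve both $\eta$ and $\mu$ are $D\cdot\nabla_br''$ and $N\cdot\nabla_br'$. The right-hand side of the equation in \eqref{poisson} does not involve $\eta$. Applying $\partial_{\eta_j}\partial_{\mu_1}$ to that equation at $\eta=\eta_0$ gives
\[
\xi\cdot\nabla_b\partial_{\mu_1}r''+\partial_{\mu_1}N\cdot\nabla_b\partial_{\eta_j}r'(\eta_0,b)=0.
\]
Multiply by $\kappa$ and integrate over $(b,\mu)$. The second term drops out by \eqref{kappa}. Integrating the first by parts in $b$ leaves
\[
0=\int\theta\,\partial_{\mu_1}r''\,\dd b\,\dd\mu=\E[k\cdot\nabla r].
\]
The inequality in \eqref{poisson} now makes $r$ constant, and the equation in \eqref{poisson} becomes $\partial_{\mu_1}\theta=0$. As $\theta$ has compact support, $\theta\equiv0$. This is a contradiction.
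\end{proof}

\begin{proof}[Proof of \eqref{cmi}]
Let $k_*$ be given by Lemma \ref{break}. Choose indices $j,l$ and non-negative bumps $\beta_1(\eta),\beta_2(b),\beta_3(\mu)$ such that $\partial_{\eta_j}\partial_{\mu_l}r_{k_*}$ has one strict sign on the support of their product. The functions
\[
\phi=\frac{\beta_2\,\partial_{\eta_j}\beta_1}{\rho u},\qquad \chi=\frac{\beta_2\,\partial_{\mu_l}\beta_3}{v}
\]
are bounded, and $\av{\phi}=\av{\chi}=0$. The bounded linear functional
\[
\Lambda(k)=\E[r_k\phi\chi]=\int\beta_1\beta_2^2\beta_3\,\partial_{\eta_j}\partial_{\mu_l}r_k\,\dd x
\]
does not vanish at $k_*$, so its kernel is a closed hyperplane. Fix any $k$ outside it.

By definition, $I_\epsilon=D_{\mathrm{KL}}(p_\epsilon\|\tilde p_\epsilon)$, where $\tilde p_\epsilon=p_\epsilon(b)p_\epsilon(\eta\mid b)p_\epsilon(\mu\mid b)$. Since $\E[\phi\chi]=0$, Lemma \ref{response} gives
\[
\int\phi\chi\,p_\epsilon=\epsilon\Lambda(k)+O(\epsilon^2).
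\]
On the other hand, $\int\phi\chi\,\tilde p_\epsilon=\E[\av{R_\epsilon\phi}\chi_\epsilon]$, where $\chi_\epsilon=\av{R_\epsilon\chi}/\av{R_\epsilon}$ is bounded by $\|\chi\|_\infty$. Both factors are $O(\epsilon)$ in $L^2(p)$, because
\[
\av{R_\epsilon\phi}=\av{(R_\epsilon-1)\phi},\qquad \chi_\epsilon=\av{(R_\epsilon-1)\chi}-\chi_\epsilon\av{R_\epsilon-1}.
\]
So $\int\phi\chi\,\tilde p_\epsilon=O(\epsilon^2)$, and $\|p_\epsilon-\tilde p_\epsilon\|_{L^1}$ is at least a constant times $|\epsilon|$. Pinsker's inequality gives the lower bound. For the upper bound, (A2) and the chain rule for relative entropy give
\[
I_\epsilon\le D_{\mathrm{KL}}(p_\epsilon\|p)\le\E[(R_\epsilon-1)^2]=O(\epsilon^2).
\]
This completes the proof of Theorem \ref{main}.
\end{proof}

One may therefore decline to assume that flows and averages commute, as \cite{RS22} does, but every system admitted by dropping that assumption has a finely tuned internal flow.

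\section{Flows of beliefs and gradients of free energy}

We turn to the relation between these flows and the gradient of free energy. Following \cite{DFHP21}, we put $\bm\eta=\av{\eta}$ and $\bm\mu=\av{\mu}$; these are the conditional modes when $u$ and $v$ are Gaussian. Let $K=\av{\eta U^\top}$ be the Jacobian of $\bm\eta(b)$, and let $K_s$ denote its sensory columns.

When the blanket is stable, the motion of the posterior can be written down along individual sample paths. For tempered $\phi(\eta)$, It\^o's formula reads
\[
\dd\av{\phi}=\av{L\av{\phi}}\,\dd t+\av{\phi U}\cdot(\dd b-\av{f_b}\,\dd t).
\]
By (a) and (b), this is Kushner's filtering equation \cite{Kus64},
\begin{equation}\label{kushner}
\dd\av{\phi}=\av{L\phi}\,\dd t+\av{\phi\,g_s}\cdot(2\Gamma_s)^{-1}(\dd s-\av{f_s}\,\dd t).
\end{equation}
Suppose further that $u$ is Gaussian with constant precision $\Pi$. Then (b) gives $f_s=\av{f_s}+2\Gamma_sK_s^\top\Pi(\eta-\bm\eta)$. For a Gaussian belief $q_\vartheta$ with mean $\vartheta$ and precision $\Pi$, the sensory increment $\dd s$ adds to the free energy its expected negative log likelihood,
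\[
\dd\mathcal F(\vartheta)=\E_{q_\vartheta}\big[\tfrac14f_s\cdot\Gamma_s^{-1}f_s\,\dd t-\tfrac12f_s\cdot\Gamma_s^{-1}\dd s\big].
\]
The gradient of this at $\vartheta=\bm\eta$ is $\Pi K_s(\av{f_s}\,\dd t-\dd s)$. Hence \eqref{kushner} becomes
\[
\dd\bm\eta=\av{f_\eta}\,\dd t-\Pi^{-1}\nabla_\vartheta\,\dd\mathcal F(\vartheta)\big|_{\vartheta=\bm\eta}.
\]
The mode moves by the average flow plus a natural gradient step on free energy, with no remainder. Variational readings of filtering are classical \cite{MN03}. What Theorem \ref{main} adds is that stability of the blanket makes the steady-state posterior obey one.

Now suppose there is a linear synchronisation map, $\bm\eta=\sigma\bm\mu$. It is noted in \cite{AMTB22} that relating the two average flows calls for a different map in general, and in \cite{RS22} that linearly related fields may have different flows. The next result shows that the mismatch is unavoidable, and that the same quantity which causes it produces entropy. Put
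\[
e=\eta-\sigma\mu,\qquad C=\av{ee^\top},\qquad \mathcal E=\E\tr(K\Gamma_bK^\top).
\]
Here $C$ is the covariance of the prediction error, and $2\mathcal E$ is the mean rate of quadratic variation of $\bm\eta(b_t)$, which is positive unless $\bm\eta$ is constant. The entropy production rate is $e_p=\E[\nu\cdot\Gamma^{-1}\nu]$; see \cite{DP23}.

\begin{theorem}\label{sync}
Assume \textup{(A1)--(A3)} and $\bm\eta=\sigma\bm\mu$.
\begin{enumerate}
\item[(i)] If \textup{(b)} holds, then $\E[\bm\eta\cdot\av{f_\eta}]=-\mathcal E$, whereas $\E[\bm\eta\cdot\sigma\av{f_\mu}]=+\mathcal E$.
\item[(ii)] If $f$ is linear, then $\E|\sigma\av{f_\mu}-\av{f_\eta}|^2\ge4\lambda\mathcal E$, where $\lambda>0$ is the least eigenvalue of $\Gamma_b\Sigma_b^{-1}$.
\item[(iii)] In all cases, $e_p\ge4\,\E\tr(C^{-1}K\Gamma_bK^\top)$.
\end{enumerate}
Neither constant $4$ can be increased.
\end{theorem}

\begin{proof}
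For (i), statement (a) and \eqref{ibp} give $\E[\bm\eta\cdot\av{f_\eta}]=\E[\bm\eta\cdot L\bm\eta]=-\mathcal E$. The second identity follows because, by (A1) and (A2),
\[
0=\E[L(\eta\cdot\sigma\mu)]=\E[\av{f_\eta}\cdot\bm\eta]+\E[\bm\eta\cdot\sigma\av{f_\mu}].
\]

For the rest we need a constraint which every blanket obeys. With $\ell=\log\rho+\log u+\log v$, the stationary Fokker--Planck equation is
\[
-\nabla\cdot f-f\cdot\nabla\ell+\Gamma:\nabla^2\ell+\nabla\ell\cdot\Gamma\nabla\ell=0.
\]
The terms involving both $\eta$ and $\mu$ add up to $\Xi=2U\cdot\Gamma_bV-g\cdot V-h\cdot U$. So $\Xi$ is a function of $(\eta,b)$ plus a function of $(b,\mu)$. It also averages to zero against $u$ and against $v$ separately, which forces $\Xi=0$.

Put $G=\av{\eta g^\top}$ and $H=\av{\sigma\mu h^\top}$. Differentiating $\bm\eta=\sigma\bm\mu$ gives $\av{\sigma\mu V^\top}=K$. Multiplying $\Xi=0$ by $\eta(\sigma\mu)^\top$ and averaging therefore yields
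\begin{equation}\label{cross}
GK^\top+KH^\top=2K\Gamma_bK^\top.
\end{equation}
For a positive definite matrix $M$, consider the inner product $(X,Y)_M=\tr(MX\Gamma_b^{-1}Y^\top)$. By \eqref{cross}, $(G+H,K\Gamma_b)_M=2\|K\Gamma_b\|_M^2$. The active columns of $G$ and the sensory columns of $H$ vanish, so $(G,H)_M=0$. The Cauchy--Schwarz inequality now gives, at each $b$,
\begin{equation}\label{four}
\|G-H\|_M^2=\|G+H\|_M^2\ge4\|K\Gamma_b\|_M^2=4\tr(MK\Gamma_bK^\top).
\end{equation}

For (ii), apply Lemma \ref{gap} to $\eta$ and to $\sigma\mu$, which have the same conditional average, and subtract. With the divergence taken row by row,
\[
\sigma\av{f_\mu}-\av{f_\eta}=-\frac1\rho\nabla_b\cdot\big(\rho\,(G-H)\big).
\]
In a linear system $G$ and $H$ are constant, and the right-hand side is $(G-H)\Sigma_b^{-1}b$. Its mean square is $\tr((G-H)\Sigma_b^{-1}(G-H)^\top)$. Now use $\Sigma_b^{-1}\succeq\lambda\Gamma_b^{-1}$, and \eqref{four} with $M$ the identity.

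For (iii), write $\nu_b=\av{\nu_b}+(g-\Gamma_bU)+(h-\Gamma_bV)$. Since $\av{e}=0$,
\[
\av{e\nu_b^\top}=(G-K\Gamma_b)-(H-K\Gamma_b)=G-H.
\]
Regressing $\nu_b$ on $e$ gives $\av{\nu_b\nu_b^\top}\succeq(G-H)^\top C^{-1}(G-H)$. Thus
\[
e_p\ge\E[\nu_b\cdot\Gamma_b^{-1}\nu_b]\ge\E\|G-H\|_{C^{-1}}^2,
\]
and \eqref{four} with $M=C^{-1}$ finishes the proof.

To see that the constants are optimal, take scalar $\eta,s,\mu$ with no active state, and write $y=\eta-s$ and $z=\mu-s$. Let $\Gamma=\operatorname{diag}(\gamma,1,\gamma)$, let $\I=\frac12(s^2+y^2+z^2)$ up to a constant, and let
\[
f_\eta=-s-(\gamma-1)y,\qquad f_s=-s+2y,\qquad f_\mu=s-(\gamma+1)z.
\]
Then $\nu=(y-s,\,y-z,\,s-z)$ is divergence free and orthogonal to $\nabla\I=(y,\,s-y-z,\,z)$, so $p$ is stationary. Here $\sigma=K=\lambda=\mathcal E=1$ and $C=2$. As $\av{f_\eta}=-s$ and $\av{f_\mu}=s$, there is equality in (ii). Moreover $e_p=2+4/\gamma$, which tends to the bound $2$ in (iii) as $\gamma\to\infty$.
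\end{proof}

The proof of (iii) is pointwise in $b$. It therefore covers a differentiable non-linear $\sigma$ as well, with $e=\eta-\bm\eta-\nabla\sigma(\bm\mu)(\mu-\bm\mu)$. Bounding $e_p$ by projecting $\nu$ is a standard device \cite{DS18}, and sufficiency is known to entail dissipation \cite{HBS16,MS18}. The new ingredient is \eqref{cross}, which requires neither sufficiency nor stability.

Lastly, we ask whether the autonomous states themselves can follow the gradient of free energy in the form usually given to their flow \cite{PDF20,FDS23}. When the variational density equals the posterior, that free energy is $\I(\pi)=-\log(\rho v)$.

\begin{proposition}\label{nogo}
Assume \textup{(A1)--(A3)}, and suppose that
\begin{equation}\label{fel}
f_\alpha=(Q-\Gamma_\alpha)\nabla_\alpha F-\nabla_\alpha\cdot Q
\end{equation}
for a smooth antisymmetric matrix field $Q$, where either $F=\I(\pi)$ and $Q=Q(\pi)$, or $F=\I(x)$ and $Q=Q(x)$. Then $v(\mu\mid b)$ does not depend on $s$. If in addition \textup{(b)} holds and $\bm\eta$ is any function of $\bm\mu$, then $\bm\eta$ is constant.
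\end{proposition}

\begin{proof}
With $(\nabla\cdot Q)_i=\sum_j\partial_jQ_{ij}$, equation \eqref{fel} says that $e^{-F}(f_\alpha+\Gamma_\alpha\nabla_\alpha F)=-\nabla_\alpha\cdot(e^{-F}Q)$. This field is divergence free in $\alpha$, so $\E[L_\alpha\log v]=0$. Since $\E[L\log v]=0$ and $L_\eta\log v=0$, we find
\[
0=\E[L_s\log v]=\E[f_s\cdot V_s]+\E[\Gamma_s:\nabla_s^2\log v]=-\E[V_s\cdot\Gamma_sV_s].
\]
The last step uses $\av{f_s\cdot V_s}=\av{f_s}\cdot\av{V_s}=0$ and $\av{\nabla_s^2\log v}=-\av{V_sV_s^\top}$. Hence $V_s=0$, and $\bm\mu$ depends only on $a$. Under (b), $\bm\eta$ depends only on $s$, so it can be a function of $\bm\mu$ only if it is constant.
\end{proof}

The first conclusion was obtained in \cite{HD22} for constant solenoidal couplings, and for state-dependent ones under a locality restriction; no such restriction is needed. The second says that a stable blanket, non-trivial synchronisation, and the gradient form \eqref{fel} cannot all hold at once. It concerns synchronisation given the whole blanket, as in \cite{PDF20,DFHP21,RS22}, and does not exclude the variant in \cite{FDS23} which conditions on sensory states alone.

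These results concern exact, fixed-time blankets under additive white noise, and we make no claim about formulations in generalised coordinates. Stability also refers only to changes of the agent, and (b) remains a strong condition on its environment. Within that scope, they separate two claims made for the FEP. A stable blanket does imply exact Bayesian inference by the conditional density, along sample paths. By (d), however, it places no constraint on the internal flow beyond the existence of a steady state, so gradient descent by the internal states has to be established on other grounds.

\end{document}
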